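\documentclass[12pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\CC}{\mathcal{C}}

\title{Packing Steiner Trees by Edge Exchanges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $T$ be a set of terminals in a graph $G$. DeVos, McDonald and Pivotto proved that $G$ has $k$ edge-disjoint trees containing $T$ whenever every edge-cut separating $T$ has size at least $5k+4$. Their proof uses splitting off, hypergraphic matroids, linear programming duality and a rounding theorem. We give a short elementary proof, with $5k$ in place of $5k+4$, which quotes only the spanning tree theorem of Nash-Williams and Tutte. The same argument lowers their bound for $T$-connectors from $6k+6$ to $6k$.
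\end{abstract}

\section{Introduction}

Our graphs are finite and may have parallel edges. Loops are discarded unless we say otherwise, and $k$ is always a positive integer. The starting point of the subject is the following theorem on spanning trees.

\begin{theorem}[Nash-Williams \cite{NW}; Tutte \cite{Tu}]\label{nwt}
A graph has $k$ edge-disjoint spanning trees if and only if, for every partition $\mathcal P$ of its vertex set, at least $k(|\mathcal P|-1)$ edges join distinct blocks of $\mathcal P$.
\end{theorem}

Fix a graph $G$ and a set $T\subseteq V(G)$ of \emph{terminals}. A \emph{$T$-Steiner tree} is a tree in $G$ which contains every terminal. For $X\subseteq V(G)$, the cut $\delta(X)$ consists of the edges with exactly one end in $X$. It \emph{separates} $T$ if both $X$ and its complement contain terminals. We say that $T$ is \emph{$\lambda$-edge-connected} in $G$ if every cut separating $T$ has at least $\lambda$ edges. Theorem~\ref{nwt} implies the case $T=V(G)$ of the following conjecture.

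\begin{conjecture}[Kriesell \cite{Kr}]\label{kriesell}
If $T$ is $2k$-edge-connected in $G$, then $G$ has $k$ edge-disjoint $T$-Steiner trees.
\end{conjecture}

Kriesell settled the case in which all non-terminals have even degree. Frank, Kir\'aly and Kriesell \cite{FKK} showed that connectivity $3k$ suffices when no two non-terminals are adjacent. For general graphs, Lau \cite{La} obtained the bound $24k$, West and Wu \cite{WW} obtained $6.5k$, and DeVos, McDonald and Pivotto \cite{DMP} obtained $5k+4$. The last is the best bound we know of; see \cite{Ze} for a recent account. Our purpose is to give a simpler proof of it. The additive constant disappears along the way.

\begin{theorem}\label{steiner}
If $T$ is $5k$-edge-connected in $G$, then $G$ has $k$ edge-disjoint $T$-Steiner trees.
\end{theorem}

West and Wu also studied \emph{$T$-connectors}. A $T$-connector is a union of edge-disjoint paths between terminals such that replacing each path by an edge between its ends gives a connected graph on $T$. They proved that connectivity $10k$ yields $k$ edge-disjoint $T$-connectors, and this was reduced to $6k+6$ in \cite{DMP}. Connectivity $3k$ is not always enough \cite{CKKV}. Our proof applies here too.

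\begin{theorem}\label{connector}
If $T$ is $6k$-edge-connected in $G$, then $G$ has $k$ edge-disjoint $T$-connectors.
\end{theorem}

\section{Proof Discussion}

The frame of our proof comes from earlier work. Lau \cite{La} strengthened the problem by prescribing the packing on the edges at one terminal $w$. Solutions can then be glued along minimum cuts, so that the non-terminals of a minimal counterexample are independent. West and Wu \cite{WW} introduced the requirement that $k$ edges stay unused at each terminal, and Lemma~\ref{extension} is their extension statement with a smaller constant. As in \cite{FKK}, independent non-terminals of degree three are viewed as hyperedges on $T$.

Our treatment of the edges at $w$ is taken from DeVos, McDonald and Pivotto \cite{DMP}. One edge of each colour is singled out, a balanced orientation decides where the precoloured edges attach, and every other terminal receives a capacity. What remains is to pack $k$ spanning trees on $T\setminus\{w\}$ within these capacities.

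This last problem accounts for most of the work in \cite{DMP}. There, all terminals are first made to have equal degree. The number of precoloured connections from $w$ to a terminal is then bounded, by splitting that terminal off and undoing the splits case by case. Next, a fractional basis of a union of hypergraphic matroids is shown to exist, using Farkas' Lemma and an analysis of an uncrossed dual solution. Finally this basis is rounded by a theorem of Kir\'aly, Lau and Singh \cite{KLS}.

We need none of these steps. We choose at most one pair of vertices from each hyperedge, so as to form a largest union of $k$ forests within the capacities. An exchange argument (Lemma~\ref{exchange}) gives a single partition which obstructs further growth, and counting the hyperedges across this partition shows that the forests are spanning trees. Exchange arguments of this type were developed for bounded degree trees and connected factors by Win \cite{Wi}, F\"urer and Raghavachari \cite{FR}, and Ellingham, Nam and Voss \cite{ENV}. The closest version we know is Hasanvand's \cite[Section~3]{Ha}, which covers unions of $k$ spanning trees in graphs; his paper also treats hypergraphs and Steiner trees with degree bounds. In our version the pair chosen from a hyperedge may change during the exchanges.

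We also do without Mader's splitting theorem \cite{Ma}. Once all minimum cuts are trivial, a non-terminal of large degree can simply be expanded into two adjacent vertices.

\section{Sparse Graph Preliminaries}

For a graph $F$ and a vertex set $Z$, let $F[Z]$ be the set of edges with both ends in $Z$. Call $F$ \emph{sparse} if $|F[Z]|\le k(|Z|-1)$ for every nonempty $Z$, and call $Z$ \emph{tight} if equality holds. We begin with two standard facts.

\begin{observation}\label{tight}
Let $F$ be sparse.
\begin{enumerate}
\item[(a)] If tight sets $A$ and $B$ intersect, then $A\cap B$ and $A\cup B$ are tight, and $F[A\cup B]=F[A]\cup F[B]$.
\item[(b)] If $Z$ is tight, then $F$ stays sparse when $F[Z]$ is replaced by the edges of any sparse graph on $Z$.
\end{enumerate}
\end{observation}

\begin{proof}
For (a), equality must hold throughout
\[ k(|A|+|B|-2)=|F[A]|+|F[B]|\le |F[A\cup B]|+|F[A\cap B]|\le k(|A|+|B|-2). \]
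For (b), only sets $X$ which meet $Z$ need checking. Such a set contains at most $|F[X\cup Z]|-|F[Z]|\le k|X\setminus Z|$ of the retained edges and at most $k(|X\cap Z|-1)$ of the new ones.
\end{proof}

The next lemma is the graphic case of a rearrangement used in \cite{DMP}.

\begin{lemma}\label{trees}
Let $F$ be a sparse graph with $k(|V(F)|-1)$ edges, some of which are given distinct numbers from $\{1,\dots,k\}$. Then $F$ decomposes into spanning trees $F_1,\dots,F_k$ so that the edge numbered $i$, if there is one, lies in $F_i$.
\end{lemma}

\begin{proof}
By sparsity, at most $k(|V(F)|-|\mathcal P|)$ edges lie within the blocks of a partition $\mathcal P$. So Theorem~\ref{nwt} decomposes $F$ into spanning trees $F_1,\dots,F_k$. Suppose the edge $e$ numbered $i$ lies in $F_j$ with $j\ne i$. The path in $F_i$ between the ends of $e$ has an edge $f$ joining the two components of $F_j-e$. Swapping $e$ and $f$ keeps both graphs spanning trees, places $e$ correctly, and moves no correctly placed edge. Repeat as needed.
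\end{proof}

Now let $U$ be a nonempty finite set with a capacity function $\capa:U\to\mathbb Z_{\ge0}$. Suppose we are given a finite family of subsets of $U$, called \emph{links}, each of size at most three. Repeated sets count as different links. A \emph{selection} is a sparse graph $F$ on $U$ such that $\deg_F(v)\le\capa(v)$ for all $v$, and whose edges are labelled by distinct links, each label containing both ends of its edge. In a selection, a vertex $v$ is \emph{full} if its degree equals $\capa(v)$, and a link is \emph{used at} $v$ if it labels an edge incident with $v$.

\begin{lemma}\label{exchange}
Let $F$ be a selection with as many edges as possible. There are a set $S$ of full vertices and a partition $\CC$ of $U\setminus S$ into tight sets with the following property. Call an edge of $F$ \emph{crossing} if no member of $\CC$ contains both its ends. Then every link which meets two members of $\CC$ labels a crossing edge.
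\end{lemma}

\begin{proof}
Say that a link $e$ is \emph{open at} $v\in e$ in a selection if $v$ is not full and $e$ is not used at $v$. Let $Z$ be tight in $F$.
\begin{itemize}
\item A \emph{$Z$-variant} is a selection obtained from $F$ by replacing $F[Z]$ with equally many labelled edges inside $Z$.
\item A link is \emph{loose at} $Z$ if it meets $Z$ and labels no edge of $F$ with exactly one end in $Z$.
\item The set $Z$ is \emph{flexible} if each link which is loose at $Z$ is open at some vertex of $Z$ in some $Z$-variant.
\end{itemize}
Note that a $Z$-variant is also a variant for every tight set containing $Z$.

If $v$ is not full, then $F$ itself shows that $\{v\}$ is flexible. If two flexible sets intersect, then by Observation~\ref{tight}(a) their union is tight, and a link which is loose at the union is loose at one of the two. So the union is flexible. Hence the maximal flexible sets are disjoint. Let $\CC$ consist of these sets, and let $S$ be the set of remaining vertices, all of which are full.

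Suppose that a link $e$ meets distinct $A,B\in\CC$ and labels no crossing edge. Then $e$ is loose at both sets. Take an $A$-variant in which $e$ is open at some $u\in A$, and a $B$-variant in which $e$ is open at some $v\in B$. Make both replacements in $F$ and call the result $F'$. It is sparse by Observation~\ref{tight}(b), and it respects the capacities because $A$ and $B$ are disjoint. Its labels are distinct because no link has two vertices in $A$ and two in $B$. So $F'$ is a selection in which $e$ is open at both $u$ and $v$. As $|e|\le3$, the link $e$ labels no edge of $F'$.

Add to $F'$ an edge $uv$ labelled $e$. By the choice of $F$ the result is not sparse, so some tight set of $F'$ contains $u$ and $v$. Let $Y$ be the intersection of all such sets, which is itself tight in $F'$. For each $f\in F'[Y]$ the graph
\[ F_f=F'+uv-f \]
is then a selection. Neither end of $f$ is full in $F_f$: an end in $\{u,v\}$ has the same degree as in $F'$, and any other end has lost an edge.

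Put $W=A\cup Y\cup B$. By Observation~\ref{tight}(a), $W$ is tight in $F'$ and
\[ F'[W]=F'[A]\cup F'[Y]\cup F'[B]. \]
It follows that $W$ is tight in $F$ and that every $F_f$ is a $W$-variant. We show that $W$ is flexible, contradicting the maximality of $A$.

Let $g$ be a link which is loose at $W$. If $g$ is loose at $A$ or at $B$, that set supplies the required variant. So assume it is loose at neither; in particular $g\ne e$. Looseness at $A$, $B$ or $W$ means the same for $F'$ as for $F$. If $g$ labels an edge $f\in F'[W]$, then $f$ must lie in $F'[Y]$, and $g$ is open at the ends of $f$ in $F_f$. Otherwise $g$ labels no edge of $F'$ with an end in $W$. Then $g$ misses $A\cup B$, so it contains some $y\in Y$. Since $Y$ is tight and $|Y|\ge2$, some $f\in F'[Y]$ is incident with $y$, and $g$ is open at $y$ in $F_f$.
\end{proof}

\section{Packing Steiner Trees}\label{sec:steiner}

We describe a packing by colouring the edges with $0,1,\dots,k$, where $0$ stands for an unused edge.

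\begin{lemma}\label{extension}
Let $T$ be $5k$-edge-connected in $G$, with $|T|\ge2$, and let $w\in T$ have degree $5k$. Suppose $\phi:\delta(w)\to\{0,1,\dots,k\}$ takes every value, and takes the value $0$ at least $k$ times. Then $\phi$ extends to a colouring of $E(G)$ with the following properties.
\begin{enumerate}
\item[(C1)] For $1\le i\le k$, the spanning subgraph of $G-w$ formed by the edges of colour $i$ has a component which contains $T\setminus\{w\}$ and every vertex joined to $w$ by an edge of colour $i$.
\item[(C2)] Every terminal is incident with at least $k$ edges of colour $0$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{steiner}]
We may assume $T\ne\emptyset$. Join a new terminal $w$ to an old one by $5k$ parallel edges, and colour these as Lemma~\ref{extension} requires. The enlarged set of terminals is $5k$-edge-connected. By (C1), $G$ has $k$ edge-disjoint connected subgraphs containing $T$. Take a spanning tree of each.
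\end{proof}

Suppose that Lemma~\ref{extension} is false, and fix a counterexample $(G,T,w,\phi)$ such that
\begin{enumerate}
\item[(X1)] $\sum_{x\notin T}\max\{0,\deg(x)-3\}$ is as small as possible, and
\item[(X2)] subject to this, $|V(G)|+|E(G)|$ is as small as possible.
\end{enumerate}

\begin{lemma}\label{minimal}
The following hold in $G$.
\begin{enumerate}
\item[(P1)] Every cut of size $5k$ separating $T$ equals $\delta(v)$ for some terminal $v$.
\item[(P2)] Every edge is incident with a terminal of degree $5k$.
\item[(P3)] Every non-terminal has degree $2$ or $3$, and its edges go to distinct terminals.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\delta(X)$ violates (P1), where $w\notin X$. Both sides of this cut have at least two vertices. Form $G^1$ by shrinking $X$ to a terminal $x$, and form $G^2$ by shrinking $V(G)\setminus X$ to a terminal $w'$. Each has a $5k$-edge-connected set of terminals and is smaller than $G$ in the order given by (X1) and (X2). So $\phi$ extends to $G^1$. In this extension every nonzero colour connects the terminals, and hence appears at $x$, while $0$ appears at $x$ at least $k$ times. We may therefore apply Lemma~\ref{extension} to $G^2$ and $w'$, with the colours just given to $\delta(X)$. The two colourings combine to a colouring of $G$ which satisfies (C2). For each $i\ge1$, the component of colour $i$ given by (C1) in $G^2-w'$ contains $T\cap X$ and the ends in $X$ of all edges of colour $i$ in $\delta(X)$. Substituting it for $x$ in the corresponding component in $G^1-w$ gives (C1) for $G$, a contradiction.

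An edge violating (P2) is not incident with $w$, and by (P1) it lies in no cut of size $5k$ separating $T$. We could delete it, extend $\phi$, and restore it with colour $0$. So (P2) holds.

Let $x$ be a non-terminal. By (X2) it is not isolated, and by (P2) each neighbour $v$ of $x$ is a terminal of degree $5k$. Since $|\delta(\{v,x\})|\ge5k$, at most half of the edges at $x$ go to $v$. Thus there are edges $e=xu$ and $e'=xv$ with $u\ne v$, and for (P3) it only remains to exclude $\deg(x)\ge4$.

In that case, form $G'$ by moving the ends of $e$ and $e'$ from $x$ to a new non-terminal $x'$ and adding the edge $xx'$. Consider a cut $\delta_{G'}(Y)$ separating $T$, and let $D=\delta_G(Y\setminus\{x'\})$. Either $\delta_{G'}(Y)=D$, or $\delta_{G'}(Y)$ contains $xx'$ and all of $D\setminus\{e,e'\}$. So $|\delta_{G'}(Y)|<5k$ would force $|D|=5k$ and $e,e'\in D$. This is impossible by (P1), since no terminal is incident with both $e$ and $e'$. Hence $T$ is $5k$-edge-connected in $G'$, and by (X1) the colouring $\phi$ extends to $G'$. Contracting $xx'$ gives the required extension to $G$, a contradiction.
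\end{proof}

Define a hypergraph on $T$ with a hyperedge $\{u,v\}$ for each edge $uv$ between terminals, and a hyperedge $N(x)$ for each non-terminal $x$. For $\emptyset\ne Z\subsetneq T$, let $d(Z)$ be the number of hyperedges meeting both $Z$ and $T\setminus Z$. In particular $d(v)=\deg_G(v)$ for $v\in T$. Adding to $Z$ the non-terminals with at least two neighbours in $Z$ gives a cut of $G$ of size $d(Z)$, so
\begin{equation}\label{cut}
d(Z)\ge5k.
\end{equation}

The hyperedges containing $w$ will be called \emph{spokes}. They correspond to the $5k$ edges of $\delta(w)$ and inherit their colours. A spoke is \emph{blank} if its colour is $0$, and \emph{coloured} otherwise. Let $z\ge k$ be the number of blank spokes. For each $1\le i\le k$, \emph{mark} one spoke of colour $i$. At most $3k$ coloured spokes are unmarked.

Put $U=T\setminus\{w\}$. Let $R$ be the graph on $U$ which has, for each coloured spoke $e$, an edge whose set of ends is $e\setminus\{w\}$. Here we keep loops and count them twice in degrees. Orient $R$ so that the indegree $\ell(v)$ of each vertex satisfies
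\begin{equation}\label{balance}
2\ell(v)\le\deg_R(v)+1.
\end{equation}
(Join the vertices of odd degree to a new vertex and follow an Euler tour in each component.) A coloured spoke is \emph{anchored} at the head of its edge.

We now specify the links and capacities on $U$. Every hyperedge $e$, except for the unmarked coloured spokes, gives a link $e\setminus\{w\}$, which we also call $e$. For $v\in U$ set
\[ \capa(v)=d(v)-k-\ell(v). \]
This is nonnegative because $R$ has at most $4k$ edges.

\begin{lemma}\label{count}
Some selection has $k(|U|-1)$ edges.
\end{lemma}

\begin{proof}
Suppose not, and take $F$, $S$ and $\CC$ as in Lemma~\ref{exchange}. Write $s=|S|$, $c=|\CC|$ and $t=s+c$. Let $m$ be the number of crossing edges, and call their labels crossing as well. Every edge of $F$ with an end in $S$ is crossing. As the members of $\CC$ are tight, $F$ has $m+k(|U|-t)$ edges, so
\begin{equation}\label{few}
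m<k(t-1).
\end{equation}
In particular $t\ge2$.

\medskip
\noindent\emph{Case 1: $t=2$.} Here $m<k$. Let $v\in U$. A spoke containing $v$ is counted twice in $d(v)+d(w)$. It is counted once in $d(\{v,w\})$ if it has three vertices, and not at all otherwise. So \eqref{cut} gives
\[ 5k\le d(\{v,w\})\le d(v)+5k-\deg_R(v). \]
Hence $\deg_R(v)\le d(v)$, and \eqref{balance} yields $\capa(v)\ge\lfloor d(v)/2\rfloor-k\ge k>m$. Thus $S=\emptyset$ and $\CC$ has two members $A$ and $B$. A hyperedge meeting both is either crossing or an unmarked coloured spoke. Counting every spoke once and then allowing for these hyperedges, we get
\[ 10k\le d(A)+d(B)\le 5k+3k+2m, \]
which contradicts $m<k$.

\medskip
\noindent\emph{Case 2: $t\ge3$.} Put
\[ a=\sum_{v\in S}\deg_F(v),\qquad b=\sum_{v\in U\setminus S}\deg_R(v),\qquad \ell(S)=\sum_{v\in S}\ell(v). \]
The vertices of $S$ are full, so $\sum_{v\in S}d(v)=a+\ell(S)+ks$. From \eqref{cut} and \eqref{balance} respectively we obtain
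\begin{equation}\label{loads}
4ks\le a+\ell(S),\qquad 2\ell(S)+b\le2(5k-z)+s.
\end{equation}

Consider the pairs $(v,e)$ in which $e$ is a hyperedge and $v\in e\cap S$. Let $r$ be the number of pairs in which $e$ is both used and anchored at $v$, and call a pair \emph{idle} if $e$ is neither used nor anchored at $v$. The number of idle pairs is
\[ \sum_{v\in S}d(v)-a-\ell(S)+r=ks+r. \]
Let $a(e)\le2$ be the number of vertices of $S$ at which $e$ is used. We bound the contributions of the hyperedges to $\sum_{C\in\CC}d(C)$.
\begin{itemize}
\item The coloured spokes contribute at most $b$ in total.
\item Any other hyperedge $e$ which is crossing contributes at most $3-a(e)$.
\item Each remaining hyperedge meets at most one member of $\CC$, by Lemma~\ref{exchange}. If it contributes, then it also meets $S\cup\{w\}$, so it is a blank spoke or belongs to an idle pair. These hyperedges contribute at most $z+ks+r$ in total.
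\end{itemize}
The sum of $3-a(e)$ over all crossing hyperedges is $3m-a$. The $r$ pairs above come from $r$ distinct crossing coloured spokes, each with $3-a(e)\ge1$. So the second class contributes at most $3m-a-r$, and \eqref{cut} gives
\begin{equation}\label{blocks}
5kc\le b+z+ks+3m-a.
\end{equation}

We also have
\begin{equation}\label{inside}
a+s\le k(t+2s-3).
\end{equation}
For $s=0$ this just says $t\ge3$. For $s\ge1$, sparsity gives $a\le m+|F[S]|\le m+k(s-1)$, so \eqref{few} gives $a+s\le k(t-1)+(k+1)(s-1)\le k(t+2s-3)$.

Now add twice the first inequality of \eqref{loads} to \eqref{blocks}, and use the second inequality of \eqref{loads} together with $z\ge k$. This gives
\[ 5kt+2ks\le 3m+(a+s)+9k. \]
By \eqref{few} and \eqref{inside}, the right side is less than $4kt+2ks+3k$. So $t<3$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{extension}]
Take a selection $F$ with $k(|U|-1)$ edges. By Lemma~\ref{trees} it decomposes into spanning trees $F_1,\dots,F_k$ on $U$ so that the edge labelled by the marked spoke of colour $i$, if there is one, lies in $F_i$.

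Through its label, each edge of $F$ corresponds to a path of length one or two in $G-w$ with the same ends, and these paths are edge-disjoint. Give colour $i$ to the paths coming from $F_i$. Next, for each coloured spoke which comes from a non-terminal $x$, give the colour of that spoke to the edge joining $x$ to its anchor. There is no conflict: $x$ lies on one of the paths only if its spoke is marked, and then the colours agree. Give colour $0$ to all other edges of $G-w$.

The paths from $F_i$ connect $U$, and each non-terminal joined to $w$ in colour $i$ is also joined to $U$ in colour $i$. So (C1) holds. A vertex $v\in U$ is incident with at most $\deg_F(v)+\ell(v)\le d(v)-k$ edges of nonzero colour, so (C2) holds as well. Thus $G$ is not a counterexample.
\end{proof}

\section{Packing Connectors}

For connectors we reserve $2k$ edges at each terminal and mark no spokes. A \emph{$T$-trail} is a trail between two distinct terminals which has no terminal as an internal vertex.

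\begin{lemma}\label{extension2}
Let $T$ be $6k$-edge-connected in $G$, with $|T|\ge2$, and let $w\in T$ have degree $6k$. Suppose $\phi:\delta(w)\to\{0,1,\dots,k\}$ takes the value $0$ at least $2k$ times. Then $\phi$ extends to a colouring of $E(G)$ with the following properties.
\begin{enumerate}
\item[(D1)] For $1\le i\le k$, the edges of colour $i$ can be partitioned into $T$-trails so that the trails avoiding $w$, viewed as edges, form a connected graph on $T\setminus\{w\}$.
\item[(D2)] Every terminal is incident with at least $2k$ edges of colour $0$.
\end{enumerate}
\end{lemma}

Theorem~\ref{connector} follows by joining a new terminal $w$ to an old one with $6k$ edges of colour $0$, applying the lemma, and shortening the trails to paths.

\begin{proof}[Proof of Lemma~\ref{extension2}]
Choose a counterexample according to (X1) and (X2). The proof of Lemma~\ref{minimal} applies with $6k$ in place of $5k$, once we check that gluing and contracting $xx'$ preserve (D1). Contraction takes $T$-trails to $T$-trails with the same ends. In the gluing step, each edge of nonzero colour in $\delta(X)$ ends one trail of $G^1$ and begins one trail of $G^2$, and we merge these two trails along it. For each colour, the resulting graph on $T\setminus\{w\}$ is connected, since $T\cap X$ induces a connected subgraph whose contraction is the connected graph coming from $G^1$.

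Define the hypergraph, anchors and links as in Section~\ref{sec:steiner}, with no marked spokes. Now $z\ge2k$, at most $4k$ spokes are coloured, and we set $\capa(v)=d(v)-2k-\ell(v)\ge0$. Given a selection with $k(|U|-1)$ edges, the colouring at the end of Section~\ref{sec:steiner} satisfies (D1) and (D2), each coloured spoke giving a path from $w$ to its anchor. So suppose there is no such selection, and follow the proof of Lemma~\ref{count}. Inequality \eqref{few} is unchanged.

If $t=2$, then $\capa(v)\ge\lfloor d(v)/2\rfloor-2k\ge k>m$ for all $v\in U$. So $S=\emptyset$ and $12k\le6k+4k+2m$, contradicting $m<k$.

If $t\ge3$, then \eqref{inside} still holds, while \eqref{loads} and \eqref{blocks} become
\[ 4ks\le a+\ell(S),\qquad 2\ell(S)+b\le2(6k-z)+s,\qquad 6kc\le b+z+2ks+3m-a. \]
Combining them as before gives $6kt\le3m+(a+s)+10k<4kt+2ks+4k$. Hence $c\le1$, and so $s\ge t-1\ge2$. But then
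\[ 4ks\le a+\ell(S)\le2m+4k<2ks+4k \]
gives $s<2$, a contradiction.
\end{proof}

\section{Conclusion}

A sharper count might lower the constant in Lemma~\ref{extension}, but the barrier near $4k$ noted in \cite{DMP} remains. Let $k\le h<2k$, and join each two of three terminals $u,v,w$ by $h$ parallel edges. This graph is $2h$-edge-connected. Give the $wu$ edges colour $0$, and colour the $wv$ edges using exactly the colours $1,\dots,k$. Condition (C1) then uses $k$ of the $uv$ edges, which leaves fewer than $k$ edges of colour $0$ at $v$. A proof of Conjecture~\ref{kriesell} along these lines would therefore need a different extension statement.

\begin{thebibliography}{99}

\bibitem{CKKV} R. \v{C}ada, A. Kabela, T. Kaiser, and P. Vr\'ana. Packing $T$-connectors in graphs needs more connectivity, arXiv:2308.07218.

\bibitem{DMP} M. DeVos, J. McDonald, and I. Pivotto. Packing Steiner trees, J. Combin. Theory Ser. B 119 (2016), 178--213; arXiv:1307.7621.

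\bibitem{ENV} M. N. Ellingham, Y. Nam, and H.-J. Voss. Connected $(g,f)$-factors, J. Graph Theory 39 (2002), 62--75.

\bibitem{FKK} A. Frank, T. Kir\'aly, and M. Kriesell. On decomposing a hypergraph into $k$ connected sub-hypergraphs, Discrete Appl. Math. 131 (2003), 373--383.

\bibitem{FR} M. F\"urer and B. Raghavachari. Approximating the minimum-degree Steiner tree to within one of optimal, J. Algorithms 17 (1994), 409--423.

\bibitem{Ha} M. Hasanvand. Packing spanning partition-connected subgraphs with small degrees, arXiv:1806.00135.

\bibitem{KLS} T. Kir\'aly, L. C. Lau, and M. Singh. Degree bounded matroids and submodular flows, Proc. IPCO 2008, LNCS 5035, 259--272.

\bibitem{Kr} M. Kriesell. Edge-disjoint trees containing some given vertices in a graph, J. Combin. Theory Ser. B 88 (2003), 53--65.

\bibitem{La} L. C. Lau. An approximate max-Steiner-tree-packing min-Steiner-cut theorem, Combinatorica 27 (2007), 71--90. See also: On approximate min-max theorems for graph connectivity problems, Ph.D. thesis, University of Toronto, 2006.

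\bibitem{Ma} W. Mader. A reduction method for edge-connectivity in graphs, Ann. Discrete Math. 3 (1978), 145--164.

\bibitem{NW} C. St. J. A. Nash-Williams. Edge-disjoint spanning trees of finite graphs, J. London Math. Soc. 36 (1961), 445--450.

\bibitem{Tu} W. T. Tutte. On the problem of decomposing a graph into $n$ connected factors, J. London Math. Soc. 36 (1961), 221--230.

\bibitem{WW} D. B. West and H. Wu. Packing of Steiner trees and $S$-connectors in graphs, J. Combin. Theory Ser. B 102 (2012), 186--205.

\bibitem{Wi} S. Win. On a connection between the existence of $k$-trees and the toughness of a graph, Graphs Combin. 5 (1989), 201--205.

\bibitem{Ze} J. A. Zeng. On the extension theorem for packing Steiner forests, arXiv:2603.16956.

\end{thebibliography}

\end{document}
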